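\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1.12in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathrm e}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[2][]{\lVert #2\rVert_{#1}}

\title{A Short Disproof of a Bourgain--Brezis Sum-Space Estimate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bourgain and Brezis asked whether the $H^{-1/2}+L^1$ norm of $\nabla\varphi$ bounds the $H^{1/2}+W^{1,1}$ norm of a mean-zero function $\varphi$ on $\T^N$. Zhang recently showed that it does not, for any $N\geq2$. We give a short proof of this theorem, with the same rate and with explicit constants. For each integer $K\geq16$ we write down a real, mean-zero trigonometric polynomial $\Phi_K$ with
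$$
 \norm[H^{-1/2}+L^1]{\nabla\Phi_K}\leq3,
 \qquad
 \norm[H^{1/2}+W^{1,1}]{\Phi_K}\geq\tfrac18K^{1/4}-\tfrac14 .
$$
The lower bound comes from pairing with a single test function built from Fej\'er kernels. Apart from the formula for these kernels, the proof uses only Parseval's identity, the Cauchy--Schwarz inequality and one integration by parts.
\end{abstract}

\section{Introduction}

\subsection{From the divergence equation to sum spaces}

Let $N\geq2$ and $\T^N=(\R/2\pi\Z)^N$. Bourgain and Brezis \cite{BB03} proved that each mean-zero function in $L^N(\T^N)$ is the divergence of a vector field in $W^{1,N}\cap L^\infty$. Duality and the inclusion $W^{1,N}\subset H^{1/2}$ then give
\begin{equation}
 \norm[L^{N/(N-1)}]{\varphi-\av\varphi}
 \leq C_N\norm[H^{-1/2}+L^1]{\nabla\varphi},
 \label{eq:BB}
\end{equation}
where $\av\varphi$ is the mean of $\varphi$ and
$$
 \norm[X+Y]{f}=\inf\{\norm[X]{f_0}+\norm[Y]{f_1}:f=f_0+f_1\}.
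$$
They used this to bound the phase $\varphi$ of a circle-valued map in $L^{N/(N-1)}$ in terms of the $H^{1/2}$ seminorm of $\e^{i\varphi}$. A different argument bounds the phase in the smaller space $H^{1/2}+W^{1,1}$; see \cite[Theorem~4]{BB03} and \cite[Theorem~3]{BBM04}.

\subsection{The question and the main result}

It is therefore natural to ask whether \eqref{eq:BB} can be improved to
\begin{equation}
 \norm[H^{1/2}+W^{1,1}]{\varphi-\av\varphi}
 \leq C_N\norm[H^{-1/2}+L^1]{\nabla\varphi}
 \tag{OP}\label{eq:OP}
\end{equation}
for smooth real $\varphi$. The question appears in \cite[(1.16)]{BB03} and is Open Problem~7.1 in \cite{Brezis2023}. Zhang \cite[Theorem~1.1]{Zhang2026} answered it in the negative. We prove Zhang's theorem in the following explicit form. The norms are those of \cite{Zhang2026} and are recalled in Section~\ref{sec:norms}.

\begin{theorem}[Failure of the sum-space estimate]\label{thm:main}
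Let $N\geq2$ and $K\geq16$ be integers. There is a real trigonometric polynomial $\Phi_K$ on $\T^N$, of degree at most $4^K$ in each variable, such that $\av{\Phi_K}=0$ and
$$
 \norm[H^{-1/2}+L^1]{\nabla\Phi_K}\leq3,
 \qquad
 \norm[H^{1/2}+W^{1,1}]{\Phi_K}\geq\tfrac18K^{1/4}-\tfrac14 .
$$
Hence there is no $N\geq2$ for which \eqref{eq:OP} holds.
\end{theorem}

This contains the statement in \cite{Zhang2026}, with the dimension-free constants $c=1/8$ and $C=3$. The functions constructed there have tangential frequencies up to $4^{K+1}$. The degree bound thus shows that the exponent $1/4$ is recovered with the same meaning of $K$, and not by relabelling a more slowly growing sequence.

\subsection{Relation to earlier work}

The closest work is \cite{Zhang2026}, which contains the only earlier proof that we know. The geometry of our example is taken from it: the $L^1$ part of the gradient is normal to a hyperplane, concentrates near that hyperplane, and has a lacunary density along it. Our upper bound is a variant of the computation in \cite[Section~6.2]{Zhang2026}, and our blocks of about $\sqrt K$ scales correspond to the block length chosen in \cite[Lemma~4.2]{Zhang2026}.

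Several other ideas are classical. The cutoffs of Lemma~\ref{lem:cutoffs} are a version of the logarithmic cutoffs which show that a point has zero $H^{1/2}(\T)$ capacity. Fej\'er kernels and telescoping identities are already used to keep a sum bounded in the construction of \cite{BB03}. Placing successive oscillations in separate layers near a hyperplane goes back to Gagliardo's extension of $L^1$ boundary data \cite{Gagliardo1957}. None of the results of these papers is used in the proof.

\paragraph{What is simplified.}
Zhang defines the example by a Hodge projection of a mollified measure and computes its profile from a periodic Green function. The lower bound then combines four further results: a fourth-moment estimate for lacunary sums, an inequality for discrete paths, a Hilbert-valued Hardy inequality, and a reduction of decompositions to paths by slab averages and smooth multipliers \cite[Sections~4 and~5]{Zhang2026}. A last step passes from dimension two to dimension $N$.

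All of these steps are avoided here. We define the example by a sharp frequency cutoff, keep only one tangential frequency in each block of scales, and exhibit a test function that rules out all cheap decompositions at once, in every dimension.

Section~\ref{sec:mechanism} gives the idea informally. The proof occupies Sections~\ref{sec:construction}--\ref{sec:completion}.

\section{The mechanism behind the proof}
\label{sec:mechanism}

This section is motivation only. The tail $2\sum_{\ell\geq n}\ell^{-1}\sin(\ell t)$ of the sawtooth series jumps by $2\pi$ at $t=0$ and dies out for $|t|\gg1/n$. Multiply it by $\cos(nx)$ and add the results for $m$ frequencies $n=n_1,\dots,n_m$. All the jumps lie on the hyperplane $t=0$, where they add up to a multiple of $\sum_j\cos(n_jx)$. By orthogonality this has $L^1$ norm $O(\sqrt m)$. The rest of the gradient is a sum of $m$ orthogonal terms of size $O(1)$ in $H^{-1/2}$. So the gradient can be split at cost $O(\sqrt m)$.

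Now split the function itself as $h+w$, with $h\in H^{1/2}$ and $w\in W^{1,1}$, after smoothing the jump at a very fine scale. Suppose that consecutive frequencies are $m$ dyadic scales apart. To maintain a unit difference between the two sides of the hyperplane over $m$ dyadic scales, $h$ must spend about $m$ in squared norm. Otherwise $w$ must switch off the $j$th mode in the $j$th layer, at a cost of about $1$ in $\norm[L^1]{\partial_tw}$. Different layers do not overlap, so these costs add without cancellation. Either way the $m$ modes cost about $m$ in total. Our test function measures this by placing $\cos(n_jx)$ in the $j$th layer.

\section{Fej\'er kernels and the counterexample}
\label{sec:construction}

\subsection{Normalizations}
\label{sec:norms}

Integrals, $L^p$ norms and Fourier coefficients on a torus refer to its Haar probability measure. Vectors carry the Euclidean norm, and
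$$
 \norm[H^s]{f}^2=\sum_{\xi\in\Z^N}(1+|\xi|^2)^s|\widehat f(\xi)|^2,
 \qquad
 \norm[W^{1,1}]{w}=\norm[L^1]{w}+\norm[L^1]{\nabla w}.
$$
Fix $N\geq2$. Call the first two coordinates $x$ and $t$, and let $e_x,e_t$ be the corresponding unit vectors. The functions we construct depend only on $x$ and $t$, and we abbreviate the frequency $(n,\ell,0,\dots,0)$ to $(n,\ell)$.

The Fej\'er kernel of order $n\geq1$ is
\begin{equation}
 F_n(t)=\sum_{|\ell|<n}\Bigl(1-\frac{|\ell|}{n}\Bigr)\e^{i\ell t}
 =\frac1n\,\frac{\sin^2(nt/2)}{\sin^2(t/2)} .
 \label{eq:fejer}
\end{equation}
It is nonnegative, has integral $1$, and satisfies $F_n(0)=n$.

\subsection{Definition of the polynomial}

Fix an integer $m\geq4$, and put $n_j=2^{jm}$ for $0\leq j\leq m+1$ and $D=2n_{m+1}$. Define
\begin{equation}
 \Phi(x,t)=\sum_{j=1}^m\cos(n_jx)
 \sum_{|\ell|\geq n_j}\widehat F_D(\ell)\,\frac{\e^{i\ell t}}{i\ell}.
 \label{eq:Phi}
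\end{equation}
The inner sum equals $2\sum_{n_j\leq\ell<D}(1-\ell/D)\,\ell^{-1}\sin(\ell t)$. So $\Phi$ is a real, mean-zero trigonometric polynomial of degree less than $D$ in each variable. We shall show that
\begin{equation}
 \norm[H^{1/2}+W^{1,1}]{\Phi}\geq\frac{m-4}{8},
 \qquad
 \norm[H^{-1/2}+L^1]{\nabla\Phi}\leq3\sqrt m .
 \label{eq:targets}
\end{equation}

\section{The test function}
\label{sec:test}

\subsection{Nested cutoffs}

Let $G_n=F_n/n$. For $0\leq j\leq m$, average $G_n$ over the $m$ powers of two in $(n_j,n_{j+1}]$:
$$
 \chi_j=\frac1m\sum_{r=1}^mG_{2^rn_j}.
$$

\begin{lemma}[Nested cutoffs]\label{lem:cutoffs}
We have $1\geq\chi_0\geq\chi_1\geq\dots\geq\chi_m\geq0$ on $\T$. The Fourier coefficients $\widehat\chi_j(\ell)$ vanish for $|\ell|\geq n_{j+1}$ and satisfy
\begin{equation}
 \sum_{\ell\in\Z}\widehat\chi_j(\ell)=1,
 \qquad
 0\leq\widehat\chi_j(\ell)\leq\frac{2}{m\max(n_j,|\ell|)} .
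 \label{eq:coeff}
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:fejer} and the double-angle formula, $G_{2n}(t)=\cos^2(nt/2)\,G_n(t)$. Hence $1=G_1\geq G_2\geq G_4\geq\dots\geq0$, which gives the first assertion.

Next, $0\leq\widehat G_n(\ell)\leq1/n$, and $\widehat G_n(\ell)=0$ unless $n>|\ell|$. This gives the vanishing and the nonnegativity of the coefficients. It also shows that $m\widehat\chi_j(\ell)$ is at most the sum of $1/n$ over all powers of two $n>\max(n_j,|\ell|)$. That geometric series is at most $2/\max(n_j,|\ell|)$. Finally, the coefficients sum to $\chi_j(0)=1$.
\end{proof}

\subsection{One oscillation in each layer}

\begin{proposition}[Test function]\label{prop:test}
The trigonometric polynomial
$$
 g(x,t)=\sum_{j=1}^m\cos(n_jx)\bigl(\chi_j(t)-\chi_{j-1}(t)\bigr)
$$
satisfies
$$
 \norm[L^\infty]{g}\leq1,
 \qquad
 \norm[H^{-1/2}]{\partial_tg}\leq\sqrt2,
 \qquad
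 \int_{\T^N}g\,\partial_t\Phi\geq\frac{m-4}{4}.
$$
\end{proposition}

\begin{proof}
Since the cutoffs decrease, $|g|\leq\sum_{j=1}^m(\chi_{j-1}-\chi_j)=\chi_0-\chi_m\leq1$.

Put $d_j=\widehat\chi_j-\widehat\chi_{j-1}$. By \eqref{eq:coeff}, both $|\ell|\widehat\chi_j(\ell)$ and $|\ell|\widehat\chi_{j-1}(\ell)$ lie in $[0,2/m]$, so $|\ell\,d_j(\ell)|\leq2/m$. Also $\sum_\ell|d_j(\ell)|\leq2$. Therefore
$$
 \norm[H^{-1/2}]{\partial_tg}^2
 =\frac12\sum_{j=1}^m\sum_{\ell\in\Z}
   \frac{\ell^2\,d_j(\ell)^2}{(1+n_j^2+\ell^2)^{1/2}}
 \leq\frac12\sum_{j=1}^m\sum_{\ell\in\Z}|\ell|\,d_j(\ell)^2
 \leq\frac12\cdot m\cdot\frac2m\cdot2=2 .
$$

For the last estimate, note that $d_j(\ell)=\widehat\chi_j(\ell)$ when $|\ell|\geq n_j$, because $\widehat\chi_{j-1}$ vanishes there. Moreover $\widehat F_D\geq1/2$ on the support of $\widehat\chi_j$, because $n_{j+1}\leq D/2$. Parseval's identity and \eqref{eq:Phi} now give
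$$
 \int_{\T^N}g\,\partial_t\Phi
 =\frac12\sum_{j=1}^m\sum_{|\ell|\geq n_j}\widehat F_D(\ell)\,\widehat\chi_j(\ell)
 \geq\frac14\sum_{j=1}^m\Bigl(1-\sum_{|\ell|<n_j}\widehat\chi_j(\ell)\Bigr).
$$
By \eqref{eq:coeff}, the last inner sum is at most $2n_j\cdot2/(mn_j)=4/m$.
\end{proof}

\section{Completion of the proof}
\label{sec:completion}

\subsection{The lower bound}

Let $\Phi=h+w$ with $h\in H^{1/2}(\T^N)$ and $w\in W^{1,1}(\T^N)$. The two summands may depend on all $N$ variables. Integration by parts and Proposition~\ref{prop:test} give
$$
 \frac{m-4}{4}\leq\int_{\T^N}g\,\partial_t\Phi
 =\int_{\T^N}g\,\partial_tw-\int_{\T^N}h\,\partial_tg
 \leq\norm[L^1]{\partial_tw}+\sqrt2\,\norm[H^{1/2}]{h}.
$$
The right side is at most $2\bigl(\norm[W^{1,1}]{w}+\norm[H^{1/2}]{h}\bigr)$. This proves the first inequality in \eqref{eq:targets}.

\subsection{The upper bound}

Write $\nabla\Phi=a\,e_t+E$, where
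$$
 a(x,t)=F_D(t)\sum_{j=1}^m\cos(n_jx).
$$
Since $\norm[L^1]{F_D}=1$, the Cauchy--Schwarz inequality in $x$ gives $\norm[L^1]{a}\leq\sqrt{m/2}$.

The Fourier coefficients of $a$, $\Phi$ and $E$ vanish unless $n=\pm n_j$ for some $1\leq j\leq m$. For such $n$ we have $0\leq\widehat a(n,\ell)\leq1/2$. By \eqref{eq:Phi}, $\widehat\Phi(n,\ell)$ equals $\widehat a(n,\ell)/(i\ell)$ if $|\ell|\geq|n|$ and is zero otherwise. Thus
$$
 \widehat E(n,\ell)=
 \begin{cases}
  -\widehat a(n,\ell)\,e_t,&|\ell|<|n|,\\
  (n/\ell)\,\widehat a(n,\ell)\,e_x,&|\ell|\geq|n|.
 \end{cases}
$$
Using $(1+n^2+\ell^2)^{-1/2}\leq1/|n|$ and $\sum_{\ell\geq n_j}\ell^{-2}\leq2/n_j$, we obtain
$$
 \norm[H^{-1/2}]{E}^2
 \leq\frac12\sum_{j=1}^m\frac1{n_j}
 \Bigl(\sum_{|\ell|<n_j}1+\sum_{|\ell|\geq n_j}\frac{n_j^2}{\ell^2}\Bigr)
 \leq\frac12\sum_{j=1}^m\frac{2n_j+4n_j}{n_j}=3m .
$$
As $\sqrt{m/2}+\sqrt{3m}\leq3\sqrt m$, the second inequality in \eqref{eq:targets} follows.

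\subsection{Choice of the parameter}

Given $K\geq16$, take $m=\lceil\sqrt K\,\rceil\geq4$ and $\Phi_K=\Phi/\sqrt m$. By \eqref{eq:targets},
$$
 \norm[H^{-1/2}+L^1]{\nabla\Phi_K}\leq3,
 \qquad
 \norm[H^{1/2}+W^{1,1}]{\Phi_K}
 \geq\frac{\sqrt m}{8}-\frac1{2\sqrt m}
 \geq\frac{K^{1/4}}{8}-\frac14 .
$$
Finally, $\log_2D=m^2+m+1\leq K+3\sqrt K+3\leq2K$, so the degree is at most $4^K$ in each variable. This proves Theorem~\ref{thm:main}.\qed

\section*{Declaration on the use of AI}

This paper, including its proof, was written by Claude, an AI model made by Anthropic.

\end{document}
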